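\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ap}{\mathrm{app}}
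\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} \emph{#2}}

\begin{document}

\title{Limit Sets in the Magnetic Relaxation of a Voigt--MHD System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite time limits of the viscous, non-resistive Voigt--MHD system on the three-dimensional torus. Constantin and Pasqualotto proved that, for Voigt exponents $\alpha\ge1$, the magnetic field tends weakly in $H^\alpha$ to a magnetohydrostatic (MHS) equilibrium along some sequence of times. We show that for every $\alpha>0$ all weak limit points are MHS equilibria. Our main result is that the sequence of times cannot be removed. For every $\alpha\ge1$ we construct solutions with arbitrarily small data whose limit points fill a segment joining a nontrivial equilibrium to zero. Their orbits are not precompact in $H^\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

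A magnetohydrostatic (MHS) equilibrium on $\T^3=(\mathbb R/2\pi\Z)^3$ is a vector field satisfying
\begin{equation}\label{MHS}\tag{MHS}
B\cdot\nabla B=\nabla q,\qquad \dive B=0 .
\end{equation}
Moffatt~\cite{Mof} proposed to find such fields as long time limits of an evolution in which viscosity removes energy and resistivity is absent. For topology preserving models, Beekie, Friedlander and Vicol~\cite{BFV} proved that the velocity tends to zero under sufficiently strong hyperviscosity, but this does not identify a limit of the magnetic field. Ciampa and Luc\`a~\cite{CL} constructed solutions of the viscous, non-resistive MHD equations which converge to a prescribed small equilibrium. Random equilibria were obtained in~\cite{AJPS}.

A relaxation theorem for arbitrary data is due to Constantin and Pasqualotto~\cite{CP}. It concerns the system
\begin{equation}\label{VMHD}\tag{VMHD}
\begin{aligned}
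&\p_t\LL u+u\cdot\nabla u+\nabla q=B\cdot\nabla B+\nu\Delta u,\\
&\p_t\LL B+u\cdot\nabla B=B\cdot\nabla u,\\
&\dive u=\dive B=0,\qquad (u,B)|_{t=0}=(u_0,B_0),
\end{aligned}
\end{equation}
where $\nu>0$, $A=-\Delta$ and $\LL=A^\alpha$. Let $V^s$ be the space of divergence-free, mean-free fields in $H^s(\T^3)$, with norm $\|\cdot\|_s=\|A^{s/2}\cdot\|_{L^2}$. Theorem~1.1 of~\cite{CP} states that, for $\alpha\ge1$ and data in $V^\alpha$, there are times $t_n\to\infty$ such that $B(t_n)$ converges weakly in $V^\alpha$ to an MHS equilibrium. This equilibrium is nontrivial if the modified helicity
\[
H[B]=(\LL B,\curl^{-1}B)
\]
is nonzero at $t=0$. Voigt relaxation has since been used to compute equilibria~\cite{HHBB,BHB}. Well-posedness for exponents below one was studied, without a magnetic field, in~\cite{BLS}.

If relaxation is to assign an equilibrium to the data, the whole trajectory should converge. For analytic gradient flows this is typically guaranteed by the {\L}ojasiewicz--Simon inequality~\cite{Sim}, while for merely smooth ones it can fail~\cite{PR}. The system~\eqref{VMHD} is quadratic and has a Lyapunov function, but it is not given as a gradient flow. To our knowledge the question has been open. We answer it in the negative.

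By a \emph{finite energy solution} we mean a bounded, weakly continuous map $(u,B):[0,\infty)\to V^\alpha\times V^\alpha$, with $u\in L^2(0,\infty;V^1)$, which satisfies~\eqref{VMHD} in the sense of distributions. For $\alpha\ge1$ it is unique, and it is the solution of~\cite{CP}. Its \emph{limit set} is
\[
\Lambda=\{B_\infty:\ B(t_n)\rightharpoonup B_\infty\text{ in }V^\alpha\text{ for some }t_n\to\infty\}.
\]
The first statement extends relaxation to all positive exponents and all limit points.

\begin{theorem}[Relaxation for every positive exponent]\label{thm:relax}
Let $\alpha>0$, $\nu>0$ and $u_0,B_0\in V^\alpha$. There is a finite energy solution which conserves $H$. For every finite energy solution and every $\gamma<\alpha$:
\begin{enumerate}
\item $u(t)\to0$ and $\operatorname{dist}(B(t),\Lambda)\to0$ in $V^\gamma$ as $t\to\infty$;
\item $\Lambda$ is nonempty, compact and connected in $V^\gamma$, and each of its elements solves~\eqref{MHS} in the sense of distributions.
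\end{enumerate}
If the solution conserves $H$, then $H=H[B_0]$ on $\Lambda$. In that case $H[B_0]\neq0$ implies $0\notin\Lambda$.
\end{theorem}

The proof is short, and for $\alpha\ge1$ the statement is a mild refinement of~\cite{CP}. The second statement is our main result. It shows that $\Lambda$ need not be a point, and that $\gamma=\alpha$ is not allowed in (1).

\begin{theorem}[Failure of convergence and of compactness]\label{thm:main}
Let $\alpha\ge1$ and $\nu>0$. There is $a_0>0$ with the following property. Let $0<a\le a_0$, $B_*=a\cos x_1\,e_3$ and $\eta>0$. Then there are data with $\|u_0\|_\alpha+\|B_0-B_*\|_\alpha\le\eta$ whose solution satisfies
\begin{enumerate}
\item $\Lambda=\{cB_*:\ 0\le c\le1\}$, and
\item $\|u(t)\|_\alpha\to0$ and $\|B(t)\|_\alpha\to\|B_*\|_\alpha$ as $t\to\infty$.
\end{enumerate}
In particular, $B(t)$ has no limit in the sense of distributions, and its orbit is not precompact in $V^\alpha$.
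\end{theorem}

\begin{remark}
Since $\|B(t)\|_{L^2}$ has no limit, convergence also fails modulo isometries of the torus. The same solution produces a nontrivial equilibrium along one sequence of times and the zero field along another, although its energy stays bounded below.
\end{remark}

\begin{remark}
The data in Theorem~\ref{thm:main} belong to $V^\alpha$, the class considered in~\cite{CP}, and have zero helicity. We do not decide whether convergence can fail for $C^\infty$ data or for nonzero helicity. Nor do we decide whether a solution can have no strongly convergent sequence $B(t_n)$ with $t_n\to\infty$.
\end{remark}

The mechanism is as follows. Every field $b(x_1,x_2)e_3$ is an equilibrium, so a slow horizontal flow can stir it at almost no cost. We drive such a flow by the Maxwell stress of short magnetic waves. A wave whose wave vector is nearly horizontal is very weakly damped, and so it delivers a large impulse with little energy. One family of waves sends most of the energy of $B_*$ to high frequencies and then brings it back. The solution of Theorem~\ref{thm:main} performs infinitely many such excursions, on increasingly long time scales.

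Several ingredients come from elsewhere. The action of high frequencies on low ones through their mean stress is central in~\cite{BP,DS}. Brandolese~\cite{Bra} prescribed the time dependence of such a stress by superposing waves with different decay rates. A Lyapunov--Perron argument preceded by a normal form is used for MHD in~\cite{CL}. We also use slowly varying exponential dichotomies~\cite{Cop}, the Orr--Sommerfeld and Squire decomposition~\cite{DR}, and a case of Matsaev's theorem~\cite{GK}, which is reproved in Appendix~\ref{app}.

\section{Relaxation for every positive exponent}

In this section we prove Theorem~\ref{thm:relax}. For smooth divergence-free, mean-free $\varphi$, the equations read
\begin{equation}\label{weak}
\frac d{dt}(u,\LL\varphi)+\nu(u,A\varphi)=\int(u\otimes u-B\otimes B):\nabla\varphi,\qquad
\frac d{dt}(B,\LL\varphi)=\int(u\times B)\cdot\curl\varphi .
\end{equation}

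\begin{proof}[Proof of Theorem~\ref{thm:relax}]
\step{1}{Existence.} Consider the Galerkin system on the modes $0<|k|\le N$. Testing with $u$ and $B$ gives
\begin{equation}\label{energy}
\frac d{dt}\big(\|u\|_\alpha^2+\|B\|_\alpha^2\big)=-2\nu\|u\|_1^2 .
\end{equation}
The field $\curl^{-1}B$ is also an admissible test function, and it gives $\frac d{dt}H=2\int(u\times B)\cdot B=0$. By~\eqref{weak}, each Fourier coefficient is Lipschitz in time, uniformly in $N$. Hence a subsequence converges in $C([0,T];V^\gamma\times V^\gamma)$ for all $T$ and all $\gamma<\alpha$. Taking $\gamma=0$, we pass to the limit in~\eqref{weak}. Taking $\gamma=\alpha-\frac12$, we pass to the limit in $H$, which is a bounded quadratic form on $V^{\alpha-1/2}$.

\step{2}{Decay of the velocity.} For any finite energy solution, each Fourier coefficient of $u$ is Lipschitz and square integrable in time, so it tends to zero. The bound in $V^\alpha$ then gives $u(t)\to0$ in $V^\gamma$.

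\step{3}{The limit set.} The curve $B(t)$ is continuous and precompact in $V^\gamma$. Therefore $\Lambda$ is nonempty, compact and connected, and it attracts $B(t)$. Let $B(t_n)\rightharpoonup B_\infty$. By the second equation in~\eqref{weak} and Step 2, $B(t_n+s)\to B_\infty$ weakly, and hence in $L^2$, uniformly for $s\in[0,1]$. Integrating the first equation over $[t_n,t_n+1]$, we obtain $\int B_\infty\otimes B_\infty:\nabla\varphi=0$, which is~\eqref{MHS}. The last assertion follows from the continuity of $H$ on $V^{\alpha-1/2}$.
\end{proof}

\section{A solution which does not converge}

\subsection{Setup}
From now on $\alpha\ge1$. With $\PP$ the Leray projector, we set
\[
F(v,w)=\tfrac12\PP\dive(v\otimes w+w\otimes v),\qquad G(u,B)=\curl(u\times B),\qquad D=\nu A^{1-\alpha}.
\]
On the Hilbert space $X=V^\alpha\times V^\alpha$, the system for $z=(u,B)$ is the ordinary differential equation
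\[
\dot z=\mathcal Az+Q(z,z),\qquad \mathcal Az=(-Du,0),\qquad Q(z,z)=\LL^{-1}\big(F(B,B)-F(u,u),\,G(u,B)\big),
\]
with $Q$ symmetric and bilinear. Let $|z|_*=\|u\|_\alpha+\|B\|_{L^4}$, so that $|z|_*\le C\|z\|_X$. Since $\alpha\ge1$, the operator $\mathcal A$ is bounded and
\begin{equation}\label{Q}
\|Q(z,w)\|_X\le C|z|_*|w|_* .
\end{equation}
Solutions are unique, satisfy~\eqref{energy}, and are global. We write
\[
\cL_z=\mathcal A+2Q(z,\cdot),\qquad b_*=a\cos x_1,\qquad p=(0,b_*e_3).
\]
For $\omega>\sqrt2$, put $T_\omega=2\pi/\omega$ and
\[
c_\omega(s)=1-\omega^{-2}(1-\cos\omega s)\quad(0\le s\le T_\omega),\qquad c_\omega(s)=1\quad(s\ge T_\omega).
\]
Then $|c_\omega'|\le1$ and $\min c_\omega=1-2\omega^{-2}>0$. The theorem rests on two propositions, proved in Sections~\ref{sec:exc} and~\ref{sec:glue}.

\begin{proposition}[Slow excursions]\label{prop:exc}
Let $a>0$, $\omega>\sqrt2$ and $\eta>0$. There are $\epsilon\in(0,\eta)$ and a solution $y$, converging exponentially to $p$ in $X$, such that
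\[
\|y(0)-p\|_X\le\eta,\qquad \sup_{t\ge0}|y(t)-c_\omega(\epsilon t)p|_*\le\eta .
\]
\end{proposition}

\begin{proposition}[Gluing]\label{prop:glue}
There is $a_0=a_0(\alpha,\nu)>0$ such that the following holds for $0<a\le a_0$. Let $z$ be a solution converging exponentially to $p$, and let $\omega>\sqrt2$. Then there are $C,\mu,\eta_0>0$ with this property. If $0<\epsilon\le\eta\le\eta_0$ and $y$ is a solution with $\sup_{t\ge0}|y(t)-c_\omega(\epsilon t)p|_*\le\eta$, then there is a solution of the form
\[
y+(z-p)+h,\qquad \|h(t)\|_X\le C\eta e^{-\mu t}\quad(t\ge0).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\step{1}{Induction.} We construct solutions $z_n$ converging exponentially to $p$, and functions $\theta_n:[0,\infty)\to(0,1]$ equal to $1$ for large $t$. We start from $z_0\equiv p$ and $\theta_0\equiv1$.

Given $z_n$ and $\theta_n$, choose $t_n\ge n$, larger than the previous choices, such that $\theta_n=1$ on $[t_n,\infty)$ and $\|z_n(t_n)-p\|_X\le2^{-n}$. Choose $\omega_n$ with $\min c_{\omega_n}=2^{-n-1}$. Let $y_n,\epsilon_n$ be given by Proposition~\ref{prop:exc} with a small parameter $\eta_n$, and put $c_n(t)=c_{\omega_n}(\epsilon_nt)$. Using Proposition~\ref{prop:glue}, define
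\[
z_{n+1}=y_n+(z_n-p)+h_n,\qquad \theta_{n+1}=\theta_nc_n .
\]
Then $z_{n+1}\to p$ exponentially, and $z_{n+1}(0)-z_n(0)=O(\eta_n)$ in $X$. The errors $E_n=z_n-\theta_np$ satisfy
\[
E_{n+1}-E_n=h_n+(y_n-c_np)-(1-\theta_n)(1-c_n)p ,
\]
and $0\le(1-\theta_n)(1-c_n)\le\epsilon_nt_n$. By continuous dependence on the data, we can take $\eta_n$ so small that
\begin{equation}\label{cauchy}
\sup_{t\ge0}|E_{n+1}-E_n|_*+\sup_{t\le t_n}\|z_{n+1}-z_n\|_X+\epsilon_n\le2^{-n-2}\eta .
\end{equation}

\step{2}{The limit.} By~\eqref{cauchy}, $z_n$ converges locally uniformly to a solution $z=(u,B)$ with $\|z(0)-p\|_X\le\eta/2$. The functions $\theta_n$ decrease to some $\theta$ with values in $[0,1]$. Each $|E_n(t)|_*$ tends to zero as $t\to\infty$, and $E_n$ converges uniformly. Hence $|z(t)-\theta(t)p|_*\to0$. It follows that $\|u(t)\|_\alpha\to0$ and $\Lambda\subset\{cB_*:0\le c\le1\}$.

At the times $\pi/(\omega_n\epsilon_n)$, which tend to infinity, we have $\theta\le2^{-n-1}$. Thus $0\in\Lambda$. By~\eqref{cauchy}, $z(t_n)\to p$ in $X$. Thus $B_*\in\Lambda$ and, since the energy is nonincreasing, $\|z(t)\|_X\to\|B_*\|_\alpha$. Finally, $\Lambda$ is connected by Theorem~\ref{thm:relax}, so it is the whole segment.
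\end{proof}

\section{Slow excursions}\label{sec:exc}

In this section we prove Proposition~\ref{prop:exc}. Functions of $x=(x_1,x_2)\in\T^2$ are regarded as functions on $\T^3$.

\subsection{The averaged system}
Let $\mathbf n_\pm=(1,\pm1,0)/\sqrt2$. Given finitely many directions $\mathbf n_j\in\{\mathbf n_+,\mathbf n_-\}$ and rates $\lambda_j>0$, $1\le j\le J$, consider on $\T^2\times[0,\infty)$ the system
\begin{equation}\label{AV}
\p_\tau\LL b+v\cdot\nabla b=0,\qquad
\nu Av=\frac14\PP\dive\sum_j\psi_j^2\,\mathbf n_j\otimes\mathbf n_j,\qquad
\p_\tau\psi_j=-\lambda_jb^2\psi_j ,
\end{equation}
with $b$ and $v$ mean-free. We call a smooth solution \emph{decaying} if $b-b_*$, the $\psi_j$, and all their derivatives tend to zero at a common exponential rate.

\begin{lemma}\label{lem:av}
For $\omega>\sqrt2$ and $\eta>0$ there are $J,\mathbf n_j,\lambda_j$ and a decaying solution of~\eqref{AV} with
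\[
\|b(0)-b_*\|_\alpha\le\eta,\qquad \sup_{\tau\ge0}\|b(\tau)-c_\omega(\tau)b_*\|_{L^4}\le\eta .
\]
\end{lemma}

\begin{proof}
We work on $[-T,\infty)$, where $T=T_\omega$, and translate time at the end. Let $E=e_1\otimes e_2+e_2\otimes e_1$. For a scalar function $r$ on $\T^2$, put
\[
v[r]=(\nu A)^{-1}\PP\dive(rE),\qquad S[r]b=-\LL^{-1}(v[r]\cdot\nabla b).
\]
The operator $S[r]$ is skew-adjoint for $\|\cdot\|_\alpha$. From $\|v[r]\|_{L^4}\le C\|r\|_{L^2}$, product estimates on $\T^2$ and $\alpha\ge1$, we get
\begin{equation}\label{S}
\|S[r]b\|_s\le C\|r\|_{L^2}\|b\|_s\quad(s=\alpha\text{ or }s=2),\qquad
\|S[r]b\|_{l+1}\le C_l\|r\|_{H^l}\|b\|_l\quad(l\ge2).
\end{equation}

\step{1}{A stirring field.} Let $\zeta=\sqrt{\omega^2-1}$ and
\[
c=1-\omega^{-2}(1-\cos\omega\tau),\qquad y_1=\omega^{-1}\sin\omega\tau,\qquad y_2=\zeta\omega^{-2}(1-\cos\omega\tau).
\]
These functions solve $\dot c=-y_1$, $\dot y_1=c-\zeta y_2$, $\dot y_2=\zeta y_1$. For a smooth mean-free function $w(x_1)$ and a large integer $N$, let
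\[
v_1=\sqrt2N^\alpha\cos Nx_2,\qquad v_2=\zeta N^{2\alpha-1}w(x_1),\qquad r=-\nu(\p_2v_1+\p_1v_2),
\]
so that $v[r]=(v_1,v_2,0)$. For $-T\le\tau\le0$ define
\[
\tilde b=a\,c\cos x_1+a\sqrt2N^{-\alpha}\sin x_1\,(y_1\cos Nx_2+y_2w\sin Nx_2).
\]
Thus $\tilde b(-T)=\tilde b(0)=b_*$, and we set $\tilde b=b_*$ for $\tau\ge0$. On $[-T,0]$ we compute
\begin{align*}
a^{-1}\p_\tau\LL\tilde b&=\dot c\cos x_1+\sqrt2N^\alpha\sin x_1\,(\dot y_1\cos Nx_2+\dot y_2w\sin Nx_2)+R_1,\\
a^{-1}v_1\p_1\tilde b&=y_1\cos x_1-\sqrt2N^\alpha c\sin x_1\cos Nx_2+R_2,\\
a^{-1}v_2\p_2\tilde b&=\sqrt2N^\alpha\zeta\sin x_1\,(y_2w^2\cos Nx_2-y_1w\sin Nx_2).
\end{align*}
Here $R_1$ has size $O(N^{\alpha-2})$ and $x_2$-frequency $\pm N$, while $R_2$ is bounded and has $x_2$-frequency $\pm2N$. The explicit terms add up to $\sqrt2N^\alpha\zeta y_2(w^2-1)\sin x_1\cos Nx_2$. Therefore
\begin{equation}\label{rabi}
\|\p_\tau\tilde b-S[r]\tilde b\|_\alpha\le C\|w^2-1\|_{L^2}+C_wN^{-1},\qquad \|\tilde b-cb_*\|_{L^4}\le C_wN^{-1}.
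\end{equation}
We choose $w$ close to a square wave, and then $N$ large, so that both right sides are as small as we wish. From now on $r$ is fixed.

\step{2}{Switching the stress off.} For $n\ge2$ let $\Xi(\sigma)=1-(1-e^{-\sigma}/n)_+^n$. Uniformly in $n$,
\begin{equation}\label{Xi}
0\le\Xi\le\min(1,e^{-\sigma}),\qquad|\Xi'|\le e^{-\sigma},\qquad1-\Xi\le\exp(-e^{-\sigma}).
\end{equation}
Let $0\le\chi\le1$ be smooth and supported in $\{|b_*|\ge\theta\}$, where $\theta>0$. For small $\delta>0$ we solve
\begin{equation}\label{switch}
b(\tau)=b_*-\int_\tau^\infty S[r_\delta]b\,d\tau',\qquad
r_\delta=\chi^2r\,\Xi(\sigma/\delta),\qquad
\sigma(\tau)=\tau b_*^2-\int_\tau^\infty(b^2-b_*^2)\,d\tau' .
\end{equation}
Constants may now depend on $r$ and $\theta$, but not on $\delta$ or $n$.

On $[0,\infty)$ we use the norm $[b]=\sup_\tau e^{\theta^2\tau/2\delta}\|b(\tau)\|_2$, and we recall that $H^2(\T^2)\subset L^\infty$. If $[b-b_*]\le\delta^{1/2}$, then $|\sigma-\tau b_*^2|\le C\delta^{3/2}\le\delta$. Hence $\Xi(\sigma/\delta)$ and $|\Xi'(\sigma/\delta)|$ are at most $e^{1-\theta^2\tau/\delta}$ on $\operatorname{supp}\chi$. For two such functions $b$ and $\hat b$, the corresponding functions $\sigma/\delta$ differ by at most $C[b-\hat b]$. By~\eqref{S}, the integral in the first equation of~\eqref{switch} has norm and Lipschitz constant $O(\delta)$. So it has a fixed point in this ball.

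We continue backward the equations $\p_\tau b=S[r_\delta]b$, $\p_\tau\sigma=b^2$ in $H^2\times C^0$. Since $\|\p_\tau b\|_2\le C\|b\|_2$, the solution exists on $[-T,0]$, and $\|b\|_2\le C$, $\sigma\ge-C_1$ there. Moreover, $b^2\ge\theta^2/2$ on $\operatorname{supp}\chi\times[-\tau_1,0]$, with $\tau_1>0$ independent of $\delta$ and $n$. As $\sigma$ is nondecreasing in $\tau$,
\[
\sigma\le\delta-\tfrac12\theta^2\min(|\tau|,\tau_1)\qquad\text{on }\operatorname{supp}\chi\times[-T,0].
\]
By~\eqref{Xi} and dominated convergence, uniformly in $n$,
\[
\int_{-T}^\infty\|r_\delta-1_{\tau<0}\,r\|_{L^2}\,d\tau\le T\|(1-\chi^2)r\|_{L^2}+o(1)\qquad(\delta\to0).
\]
We choose $\chi$, and then $\delta$, to make this small. Finally we fix $n>e^{C_1/\delta}$.

\step{3}{Conclusion.} By the choice of $n$, the function $\Xi(\sigma/\delta)$ equals a polynomial $\sum_{i=1}^nq_ie^{-i\sigma/\delta}$ along the solution. Induction on $l$ in~\eqref{S} and~\eqref{switch} shows that $b$ is smooth, with
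\[
\|\sigma-\tau b_*^2\|_{H^l}\le C,\qquad \|r_\delta\|_{H^l}\le C(1+|\tau|)^le^{-\theta^2\tau/\delta},\qquad \|b-b_*\|_{l+1}\le Ce^{-\theta^2\tau/2\delta},
\]
where the constants now depend on all the parameters. Take $R>\max_i\|q_ir\|_{L^\infty}$ and set
\[
\psi_{i,\pm}=2\chi\sqrt{R\pm q_ir}\;e^{-i\sigma/2\delta},\qquad\lambda_{i,\pm}=i/2\delta,\qquad \mathbf n_{i,\pm}=\mathbf n_\pm .
\]
Then $\p_\tau\psi_{i,\pm}=-\lambda_{i,\pm}b^2\psi_{i,\pm}$. Also, $\frac14\sum\psi_{i,\pm}^2\mathbf n_\pm\otimes\mathbf n_\pm$ equals $r_\delta E$ plus a scalar function times $\operatorname{diag}(1,1,0)$, and the latter term is removed by $\PP\dive$. So we have a decaying solution of~\eqref{AV}.

The difference $b-\tilde b$ vanishes at infinity, and $S[r_\delta]$ is skew-adjoint. Hence, for $\tau\ge-T$,
\[
\|b(\tau)-\tilde b(\tau)\|_\alpha\le\int_{-T}^0\|\p_\tau\tilde b-S[r]\tilde b\|_\alpha\,d\tau'+C\sup\|\tilde b\|_\alpha\int_{-T}^\infty\|r_\delta-1_{\tau'<0}\,r\|_{L^2}\,d\tau' ,
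\]
with $C$ as in~\eqref{S}. Steps 1 and 2 make the right side arbitrarily small. Together with~\eqref{rabi}, this proves the lemma.
\end{proof}

\subsection{From the averaged system to the Voigt--MHD system}

\begin{lemma}\label{lem:real}
Consider a decaying solution of~\eqref{AV} with $\lambda_j=j^2/(\nu K_j^{2\alpha+2})$, where $K_j>j$. For every large integer $m$ there is a solution $y$ of~\eqref{VMHD}, converging exponentially to $p$, such that
\[
\|y(m^{2\alpha}\tau)-(0,b(\tau)e_3)\|_X\le\sum_jK_j^\alpha\|\psi_j(\tau)\|_{L^2}+Cm^{-1}\qquad(\tau\ge0).
\]
\end{lemma}

\begin{proof}
Constants may depend on the averaged solution, but not on $m$. We write its decay rate as $5\mu$. With $\eps=m^{-2\alpha}$ and $\tau=\eps t$, the system becomes
\begin{equation}\label{slow}
\eps\p_\tau\LL u+\nu Au=F(B,B)-F(u,u),\qquad\eps\p_\tau\LL B=G(u,B).
\end{equation}

\step{1}{Symmetry and norms.} We work with fields which are $2\pi/m$-periodic in $x_3$, with $u_1,u_2,B_3$ even and $u_3,B_1,B_2$ odd in $x_3$. The equations, and all the constructions below, preserve this class. A bar denotes the average in $x_3$, and $h^\sharp=h-\bar h$ is the oscillating part. Then $\bar u$ is horizontal, $\bar B$ is vertical, and $F$ vanishes on pairs of vertical averages. We use
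\[
\|h^\sharp\|_s\le m^{s-s'}\|h^\sharp\|_{s'}\quad(s\le s'),\qquad \|h^\sharp\|_{L^4}\le C\|h^\sharp\|_{3/4},
\]
as well as the embeddings $H^{1/2}(\T^2)\subset L^4$ and $L^{4/3}(\T^2)\subset H^{-1/2}$ for averages. Define
\begin{align*}
\|u\|_\cW&=m^\alpha\|u\|_1+m^{2\alpha}\|\bar u\|_{1/2},&
\|u\|_{\cW_+}^2&=\|u\|_{\alpha+1}^2+m^{4\alpha}\|\bar u\|_{1/2}^2,\\
\|f\|_\cF&=\|A^{-1}f\|_\cW,&
\|g\|_\cG&=m^{2\alpha}\|g\|_{-\alpha}.
\end{align*}
Considering $|k|\le m$ and $|k|\ge m$ separately, we see that $\|u\|_\cW\le C\|u\|_{\cW_+}$. H\"older's inequality gives
\begin{align}
\|F(B,\tilde B)\|_\cF&\le Cm^\alpha\big(\|B^\sharp\|_{L^4}\|\tilde B\|_{L^4}+\|B\|_{L^4}\|\tilde B^\sharp\|_{L^4}\big)+Cm^{2\alpha}\|B^\sharp\|_{L^2}\|\tilde B^\sharp\|_{L^4},\notag\\
\|F(u,\tilde u)\|_\cF&\le Cm^\alpha\|u\|_{L^4}\|\tilde u\|_{L^4}+Cm^{2\alpha}\big(\|\bar u\|_{L^4}\|\tilde u\|_{L^2}+\|u^\sharp\|_{L^4}\|\tilde u^\sharp\|_{L^2}\big),\notag\\
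\|G(u,B)\|_\cG&\le m^{2\alpha}\big(\|\bar u\times B\|_{L^2}+\|u^\sharp\times B^\sharp\|_{L^2}\big)+m^{\alpha+1}\|u^\sharp\times\bar B\|_{L^2}.\label{G}
\end{align}
Since $\|B^\sharp\|_{L^4}\le Cm^{3/4-\alpha}\|B\|_\alpha$ and $\|u^\sharp\|_{L^4}\le Cm^{-1/4-\alpha}\|u\|_\cW$, we deduce
\begin{equation}\label{bil}
\begin{gathered}
\|F(B,\tilde B)\|_\cF\le Cm^{3/4}\|B\|_\alpha\|\tilde B\|_\alpha,\qquad
\|F(u,\tilde u)\|_\cF\le C\|u\|_\cW\|\tilde u\|_\alpha,\\
\|G(u,B)\|_\cG\le Cm^{3/4}\|u\|_\cW\|B\|_\alpha .
\end{gathered}
\end{equation}

\step{2}{An approximate solution.} Choose $\xi_j\in\Z^2$ with $\xi_j^\perp=|\xi_j|\mathbf n_j$ and $|\xi_j|=m(K_j^2-j^2)^{1/2}+O(1)$. The horizontal field
\[
O_j[\psi]=|\xi_j|^{-1}\nabla^\perp\big(\psi\sin(\xi_j\cdot x)\big)=\psi\,\mathbf n_j\cos(\xi_j\cdot x)+O(m^{-1})
\]
is divergence-free. We set
\begin{align*}
B_\ap&=be_3+m^{-\alpha}\sum_jO_j[\psi_j]\sin(mjx_3),\\
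u_\ap&=m^{-2\alpha}v+m^{-\alpha-1}\sum_j\frac j{\nu K_j^2}\,O_j[b\psi_j]\cos(mjx_3).
\end{align*}
Let $f_\ap$ and $g_\ap$ be the left sides minus the right sides of~\eqref{slow} for this pair. We claim that
\begin{equation}\label{res}
\|f_\ap\|_\cF+\|g_\ap\|_\cG+\|u_\ap\|_\alpha\le Cm^{-1}e^{-5\mu\tau}.
\end{equation}
All the errors below carry the factor $e^{-5\mu\tau}$, which we omit. On the $j$-th wave, $A^s$ acts as multiplication by $(mK_j)^{2s}$, up to a relative error $O(m^{-1})$. This gives the bound for $u_\ap$. We also have $\|u_\ap\|_{L^\infty}\le Cm^{-\alpha-1}$ and $\|B_\ap^\sharp\|_{L^\infty}\le Cm^{-\alpha}$.

\emph{Oscillating part of $f_\ap$.} We have $2F(be_3,B_\ap^\sharp)=\PP\big(b\,\p_3B_\ap^\sharp+(B_\ap^\sharp\cdot\nabla b)e_3\big)$. The field inside $\PP$ and the divergence-free field $\nu Au_\ap^\sharp$ both equal
\[
m^{1-\alpha}\sum_jj\,b\psi_j\mathbf n_j\cos(\xi_j\cdot x)\cos(mjx_3)
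\]
up to $O(m^{-\alpha})$ in $L^2$. The terms $\eps\p_\tau\LL u_\ap^\sharp$, $F(B_\ap^\sharp,B_\ap^\sharp)$ and $F(u_\ap,u_\ap)$ are $O(m^{-\alpha-1})$ in $V^{-1}$. Hence $\|f_\ap^\sharp\|_{-1}\le Cm^{-\alpha-1}$.

\emph{Average of $f_\ap$.} Different waves have different vertical frequencies, so
\[
\overline{B_\ap^\sharp\otimes B_\ap^\sharp}=\frac{m^{-2\alpha}}4\sum_j\psi_j^2\big(1+\cos(2\xi_j\cdot x)\big)\mathbf n_j\otimes\mathbf n_j+O(m^{-2\alpha-1}).
\]
By~\eqref{AV}, the non-oscillatory term balances $\nu A\bar u_\ap$. Since $\xi_j\perp\mathbf n_j$, the divergence of $\psi_j^2\cos(2\xi_j\cdot x)\mathbf n_j\otimes\mathbf n_j$ is $(\mathbf n_j\cdot\nabla\psi_j^2)\cos(2\xi_j\cdot x)\mathbf n_j$, which is $O(m^{-1})$ in $H^{-1}$. The remaining terms are $O(m^{-4\alpha})$ and $O(m^{-2\alpha-2})$. Hence $\|\bar f_\ap\|_{-1}\le Cm^{-2\alpha-1}$.

\emph{The error $g_\ap$.} By~\eqref{AV}, $G(\bar u_\ap,be_3)=\eps\p_\tau\LL b\,e_3$. By the equation for $\psi_j$ and the relation between $\lambda_j$ and $K_j$, the fields $\eps\p_\tau\LL B_\ap^\sharp$ and $G(u_\ap^\sharp,be_3)=b\,\p_3u_\ap^\sharp-(u_\ap^\sharp\cdot\nabla b)e_3$ both equal
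\[
-m^{-\alpha}\sum_j\frac{j^2}{\nu K_j^2}\,b^2\psi_j\mathbf n_j\cos(\xi_j\cdot x)\sin(mjx_3)
\]
up to oscillating errors of size $O(m^{-\alpha-1})$ in $L^2$. Finally, $\|u_\ap\times B_\ap^\sharp\|_{L^2}\le Cm^{-2\alpha-1}$. Hence $\|g_\ap\|_{-\alpha}\le Cm^{-2\alpha-1}$, and~\eqref{res} follows.

\step{3}{The linearized problem.} Consider
\begin{equation}\label{lin}
\eps\p_\tau\LL u+\nu Au-2F(B_\ap,B)=f,\qquad
\eps\p_\tau\LL B-G(u,B_\ap)-G(u_\ap,B)=g
\end{equation}
on $[0,\infty)$, with no initial condition imposed. Let
\begin{align*}
\|(u,B)\|_Y&=\sup_\tau e^{2\mu\tau}\|(u,B)\|_X+\big\|e^{2\mu\tau}(\|u\|_\cW+\|B\|_\alpha)\big\|_{L^2_\tau},\\
\|(f,g)\|_{\mathcal N}&=\big\|e^{4\mu\tau}(\|f\|_\cF+\|g\|_\cG)\big\|_{L^2_\tau}.
\end{align*}

\medskip\noindent{\bf Claim:} For large $m$ there is a linear solution operator for~\eqref{lin} with $\|(u,B)\|_Y\le C\|(f,g)\|_{\mathcal N}$.

\medskip\noindent\emph{Proof of the Claim.} We first solve $\eps\p_\tau\LL u^\flat+\nu Au^\flat=f$. Its $k$-th Fourier mode is $\dot y+dy=d\tilde f$, where $d=\eps^{-1}\nu|k|^{2-2\alpha}$ and $\tilde f=\hat f(k)/\nu|k|^2$. We integrate forward from $0$ if $d\ge7\mu/2$, and backward from $\infty$ otherwise. In both cases Young's inequality gives
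\[
\|e^{3\mu\tau}y\|_{L^2}+d^{-1/2}\|e^{3\mu\tau}y\|_{L^\infty}\le C\|e^{4\mu\tau}\tilde f\|_{L^2}.
\]
Summing over $k$, we bound $e^{3\mu\tau}u^\flat$ in $L^2_\tau\cW\cap L^\infty_\tau V^\alpha$ by $C\|(f,g)\|_{\mathcal N}$.

Next, define
\[
\cU(\tau)B=2(\nu A)^{-1}F(B_\ap,B),\qquad\cT(\tau)u=\LL^{-1}G(u,B_\ap),\qquad\cS(\tau)B=\LL^{-1}G(u_\ap,B).
\]
The Fourier coefficients of $B_\ap$ satisfy $\sum_k|k|^\alpha|\hat B_\ap(k)|\le C$, so multiplication by $B_\ap$ is bounded on $H^\alpha$. Moreover, the average of $F(B_\ap,B)$ involves only $B_\ap^\sharp\otimes B^\sharp$, whose $L^2$ norm is at most $Cm^{-2\alpha}\|B\|_\alpha$. Together with~\eqref{G} and the $L^\infty$ bounds on $\bar u_\ap$, $u_\ap^\sharp$, $b$ and $B_\ap^\sharp$, this shows that
\[
\cU(\tau):V^\alpha\to\cW_+,\qquad\eps^{-1}\cT(\tau):\cW\to V^\alpha,\qquad\eps^{-1}\cS(\tau):V^\alpha\to V^\alpha
\]
are bounded uniformly in $m$ and $\tau$. Let $\cU$ and $\cT$ denote the operators with $B_*$ in place of $B_\ap$. By the same estimates, $\cU(\tau)-\cU$, $\p_\tau\cU(\tau)$, $\eps^{-1}(\cT(\tau)-\cT)$ and $\eps^{-1}\cS(\tau)$ are $O(e^{-5\mu\tau})$.

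We substitute $u=u^\flat+\cU(\tau)B+w$ and put $\tilde g=\eps^{-1}(\cT(\tau)u^\flat+\LL^{-1}g)$. Then~\eqref{lin} becomes
\begin{align*}
\p_\tau B&=\eps^{-1}\cT(\tau)\big(\cU(\tau)B+w\big)+\eps^{-1}\cS(\tau)B+\tilde g,\\
\p_\tau w&=-\eps^{-1}Dw-(\p_\tau\cU(\tau))B-\cU(\tau)\p_\tau B .
\end{align*}
On the Hilbert space $V^\alpha\times\cW_+$, this is an equation for $Z=(B,w)$ of the form
\begin{equation}\label{Z}
\p_\tau Z+\eps^{-1}(M_0+M_1)Z=\cP(\tau)Z+(\tilde g,-\cU(\tau)\tilde g),\qquad\|\cP(\tau)\|\le Ce^{-5\mu\tau},
\end{equation}
where
\[
M_0=\begin{pmatrix}0&0\\0&D\end{pmatrix},\qquad
M_1=\begin{pmatrix}-\cT\cU&-\cT\\\cU\cT\cU&\cU\cT\end{pmatrix}.
\]
We shall conjugate $M_0+M_1$ to an almost self-adjoint operator. Let $M_d$ be the diagonal part of $M_1$, and let
\[
\Theta=\begin{pmatrix}0&\cT D^{-1}\\D^{-1}\cU\cT\cU&0\end{pmatrix}.
\]
Then $\Theta M_0-M_0\Theta=M_d-M_1$, and therefore
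\begin{equation}\label{conj}
M:=(1+\Theta)(M_0+M_1)(1+\Theta)^{-1}=M_0+M_d+(\Theta M_1-M_d\Theta)(1+\Theta)^{-1}.
\end{equation}
These operators preserve the two orthogonal subspaces of averages and of oscillating fields. The operators $\cU$, $\cT$ and $D$ do not depend on $m$, and their orders are $-1$, $1-2\alpha$ and $2-2\alpha$.

On averages, $\cU=0$. There $\Theta$ is uniformly bounded, $\Theta^2=0$, and $M=M_0$ is self-adjoint.

On oscillating fields the norm is that of $V^\alpha\times V^{\alpha+1}$. In the scale $V^s\times V^{s+1}$, the operator $\Theta$ gains two derivatives and $M_1$ gains $2\alpha$. Thus $\|\Theta\|\le Cm^{-2}$, and the last term in~\eqref{conj} gains $2\alpha+2$ derivatives. The commutator of $b_*$ with $\PP$, or with a power of $A$, has order one less than that operator. Hence both $\cT\cU$ and $\cU\cT$ equal $\nu^{-1}A^{-\alpha-1}\PP\,b_*^2\p_3^2$ modulo operators of order $-2\alpha-1$. For the same reason, this operator is self-adjoint on each $V^s$ modulo order $-2\alpha-1$. It follows that $M-M^*$ gains $2\alpha+1$ derivatives, uniformly in $m$. In the Schatten norm $\|\cdot\|_{S_4}$ we obtain
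\[
\eps^{-1}\|M-M^*\|_{S_4}\le Cm^{2\alpha}\Big(\sum_{k\in\Z^3,\ k_3\in m\Z\setminus\{0\}}|k|^{-8\alpha-4}\Big)^{1/4}\le Cm^{-1/2}.
\]
For large $m$, Lemma~\ref{lem:soft} therefore applies to the equation for $(1+\Theta)Z$. It gives a solution of~\eqref{Z} with $e^{2\mu\tau}Z$ bounded in $L^2_\tau\cap L^\infty_\tau$ by $C\|(f,g)\|_{\mathcal N}$. Since $\cW_+$ embeds uniformly in $\cW$ and in $V^\alpha$, the Claim follows.

\step{4}{The nonlinear problem.} The pair $(u_\ap+u,B_\ap+B)$ solves~\eqref{slow} if $(u,B)$ solves~\eqref{lin} with
\[
f=-f_\ap+F(B,B)-F(u,u)-2F(u,u_\ap),\qquad g=-g_\ap+G(u,B).
\]
By~\eqref{bil} and~\eqref{res},
\[
\|(f,g)\|_{\mathcal N}\le C\big(m^{-1}+m^{-1}\|(u,B)\|_Y+m^{3/4}\|(u,B)\|_Y^2\big),
\]
with the corresponding bound for differences. By the Claim, we obtain a contraction of a ball of radius $O(m^{-1})$ in $Y$, with Lipschitz constant $O(m^{-1/4})$. Its fixed point gives a solution converging exponentially to $p$. Since $\|B_\ap^\sharp\|_\alpha\le\sum_jK_j^\alpha\|\psi_j\|_{L^2}+Cm^{-1}$, the lemma is proved.
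\end{proof}

\subsection{Proof of Proposition~\ref{prop:exc}}

\begin{proof}
Take the solution of Lemma~\ref{lem:av}, with $\eta/2$ in place of $\eta$. For $\kappa>0$, the functions $b(\kappa\tau)$ and $\kappa^{1/2}\psi_j(\kappa\tau)$ form a decaying solution of~\eqref{AV} with rates $\kappa\lambda_j$. The corresponding numbers $K_j=(j^2/\nu\kappa\lambda_j)^{1/(2\alpha+2)}$ exceed $j$ when $\kappa$ is small, and
\[
\sum_jK_j^\alpha\,\kappa^{1/2}\sup_\tau\|\psi_j(\tau)\|_{L^2}\le C\kappa^{1/(2\alpha+2)} .
\]
We choose $\kappa$ small, and then apply Lemma~\ref{lem:real} with $m$ large. The proposition follows, with $\epsilon=\kappa m^{-2\alpha}$.
\end{proof}

\section{Gluing}\label{sec:glue}

In this section we prove Proposition~\ref{prop:glue}. The tail of the given solution must keep decaying while the new excursion changes the linearized operator. For this we need a nonincreasing decay rate which avoids the spectrum along the whole excursion.

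\subsection{The spectrum along the segment}

\begin{lemma}\label{lem:stair}
There is $a_0(\alpha,\nu)>0$ such that the following holds for $0<a\le a_0$, $\omega>\sqrt2$ and $\mu_0>0$. There are $0=s_0<\dots<s_I=T_\omega$ and $\mu_0>\rho_1\ge\dots\ge\rho_I>0$ such that, for $s\in[s_{i-1},s_i]$, the spectrum of $\cL_{c_\omega(s)p}$ does not meet the line $\re\lambda=-\rho_i$.
\end{lemma}

\begin{proof}
Let $d_k=\nu|k|^{2-2\alpha}$ be the symbol of $D$. Define the open set
\[
\mathcal M=(0,\nu/2)\quad(\alpha=1),\qquad
\mathcal M=\{\nu y^{1-\alpha}:\ y>1,\ \operatorname{dist}(y,\Z)>\tfrac14\}\quad(\alpha>1).
\]
Since $|k|^2$ is an integer, there is $c_\alpha>0$ such that
\begin{equation}\label{adm}
|d_k-\mu|\ge c_\alpha\nu|k|^{-2\alpha}\quad(\mu\in\mathcal M,\ k\ne0).
\end{equation}
Moreover, $\int_{\mathcal M\cap(0,\mu_0)}d\mu/\mu=\infty$.

\step{1}{Reduction to scalar problems.} Consider the linearization at $(0,\beta\cos x_1\,e_3)$, where $0<\beta\le a$. It is a compact perturbation of $\mathcal A$, and $\mathcal A$ is either compact or has spectrum $\{0,-\nu\}$. So every spectral point $\lambda$ with $\mu=-\re\lambda\in\mathcal M$ is an eigenvalue. With $f=\cos x_1$, an eigenvector satisfies
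\[
\lambda\LL B=\beta(f\p_3u-u_1f'e_3),\qquad(\lambda\LL+\nu A)u=\beta\,\PP(f\p_3B+B_1f'e_3),
\]
and it is smooth by bootstrapping. The field inside $\PP$ has divergence $2f'\p_3B_1$. Using $\PP=1+\nabla A^{-1}\dive$ and $f''=-f$, we find for the first components
\[
\lambda\LL B_1=\beta f\p_3u_1,\qquad(\lambda\LL+\nu A)Au_1=\beta f\p_3(A-1)B_1 .
\]
If $u_1\ne0$, set
\[
\varphi=\LL^{1/2}(A-1)^{1/2}B_1,\qquad\vartheta=\LL^{1/2}A^{1/2}u_1,\qquad W=\LL^{-1/2}(A-1)^{1/2}f\p_3A^{-1/2}\LL^{-1/2}.
\]
If $u_1=0$, then $B_1=0$, the projector can be dropped, and the components decouple. In that case we choose $i$ with $u_i\ne0$ and set
\[
\varphi=\LL^{1/2}B_i,\qquad\vartheta=\LL^{1/2}u_i,\qquad W=\LL^{-1/2}f\p_3\LL^{-1/2}.
\]
In both cases we obtain a nonzero solution, in mean-free $L^2$ functions, of
\begin{equation}\label{pencil}
\lambda\varphi=\beta W\vartheta,\qquad(\lambda+D)\vartheta=-\beta W^*\varphi .
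\end{equation}
Let $\Sigma_\beta$ be the set of $\mu\in\mathcal M$ such that~\eqref{pencil} has a nonzero solution with $\re\lambda=-\mu$, for one of the two operators $W$. It suffices to find rates in $\mathcal M\setminus\Sigma_\beta$.

\step{2}{The eigenvalues are real.} The operators $W$ and $W^*$ couple the mode $k$ only to the modes $k\pm e_1$, with coefficients bounded by $C|k|^{1-2\alpha}$. Let $(\lambda,\varphi,\vartheta)$ solve~\eqref{pencil} with $\mu\in\mathcal M$. If $d_k\ge2\mu$, then $|\lambda+d_k|\ge d_k/2$, and so
\[
|\hat\vartheta(k)|\le C\frac\beta\nu\sum_\pm|\hat\varphi(k\pm e_1)| .
\]
If $d_k<2\mu$, we use~\eqref{adm} in the second equation and $|\lambda|>d_k/2$ in the first:
\[
|\hat\vartheta(k)|\le C\frac\beta\nu|k|\sum_\pm|\hat\varphi(k\pm e_1)|\le C\frac{\beta^2}{\nu^2}\sum_{|j|\le2}|\hat\vartheta(k+je_1)| .
\]
Here $C$ depends only on $\alpha$. If $a_0/\nu$ is small, summing over $k$ gives
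\begin{equation}\label{type}
\|\vartheta\|_{L^2}\le\tfrac12\|\varphi\|_{L^2}.
\end{equation}
Pairing the equations in~\eqref{pencil} with $\varphi$ and $\vartheta$ gives $\lambda\|\varphi\|^2+\bar\lambda\|\vartheta\|^2+(D\vartheta,\vartheta)=0$. Taking imaginary parts and using~\eqref{type}, we find that $\lambda=-\mu$ is real.

\step{3}{The speed of the eigenvalues.} Fix $\beta_*\in(0,a]$ and $\mu_*\in\mathcal M$. We claim that, for $(\beta,\mu)$ close to $(\beta_*,\mu_*)$,
\begin{equation}\label{speed}
\mu\in\Sigma_\beta\quad\Longrightarrow\quad|\log(\mu/\mu_*)|\le3|\log(\beta/\beta_*)| .
\end{equation}
Otherwise there are counterexamples $(\beta_n,\mu_n)\to(\beta_*,\mu_*)$, with normalized solutions $(\varphi_n,\vartheta_n)$ for the same $W$. The operator $W$ is compact, and $(D-\mu_n)^{-1}$ converges in norm. So a subsequence converges strongly to a nonzero solution $(\varphi,\vartheta)$ at $(\beta_*,-\mu_*)$. Pairing the two systems, we get
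\[
(\mu_*-\mu_n)\big[(\varphi_n,\varphi)-(\vartheta_n,\vartheta)\big]=(\beta_n-\beta_*)\big[(W\vartheta_n,\varphi)+(W^*\varphi_n,\vartheta)\big].
\]
The first bracket tends to $\|\varphi\|^2-\|\vartheta\|^2\ge\frac34\|\varphi\|^2$, and the second tends to $-2\mu_*\|\varphi\|^2/\beta_*$. Hence $|\mu_n-\mu_*|/\mu_*\le(\frac83+o(1))|\beta_n-\beta_*|/\beta_*$, which is a contradiction.

\step{4}{Choice of the rates.} Let $\beta(s)=ac_\omega(s)$, and let $\kappa>0$ be a Lipschitz constant of $\log\beta$. Because $\int_{\mathcal M\cap(0,\mu_0)}d\mu/\mu=\infty$, we can divide $[0,T_\omega]$ into finitely many closed intervals with the following property. On each of them there is a function $\ell(s)=\ell_0e^{-4\kappa s}$ with values in $\mathcal M\cap(0,\mu_0)$, and $\ell$ jumps downward from each interval to the next.

Let $s_*$ belong to one of these intervals, and let $s'\ne s_*$ be a sufficiently close point of the same interval. For $s$ between $s'$ and $s_*$,
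\[
|\log(\ell(s')/\ell(s_*))|=4\kappa|s'-s_*|>3|\log(\beta(s)/\beta(s_*))| .
\]
By~\eqref{speed}, $\ell(s')\notin\Sigma_{\beta(s)}$. By compactness (Cousin's lemma), the interval has a finite partition into pieces $[s',s'']\ni s_*$ which are short enough for this argument. We use the rate $\ell(s')$ on $[s',s_*]$ and the rate $\ell(s'')$ on $[s_*,s'']$, discarding degenerate intervals. These rates are nonincreasing, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:glue}}

\begin{proof}
Let $w=z-p$, so that $\|w(t)\|_X\le Ce^{-2\mu_0t}$ for some $\mu_0>0$. The function $y+w+h$ is a solution if and only if
\begin{equation}\label{h}
\dot h-\cL_{y}h-2Q(w,h)=2Q(y-p,w)+Q(h,h).
\end{equation}
Constants below are independent of $\epsilon$, $\eta$ and $y$.

\step{1}{A right inverse.} Write $\cL(s)=\cL_{c_\omega(s)p}$. With the rates of Lemma~\ref{lem:stair}, let $\rho=\rho_i$ on $[s_{i-1},s_i)$ and $\rho=\rho_I$ on $[T_\omega,\infty)$. Let $\Pi_s$ be the Riesz projection of $\cL(s)$ for $\{\re\lambda<-\rho(s)\}$, and put
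\[
\Gamma_s(t)=e^{t\cL(s)}\Pi_s\quad(t>0),\qquad\Gamma_s(t)=-e^{t\cL(s)}(1-\Pi_s)\quad(t<0).
\]
The operators $\cL(s)$ are bounded and depend continuously on $s$. By compactness of the intervals $[s_{i-1},s_i]$, there is $\delta>0$ with $\|\Gamma_s(t)\|\le Ce^{-\rho(s)t-\delta|t|}$ for all $s$ and $t$. The weight $\Phi(t)=\int_0^t\rho(\epsilon t')\,dt'$ is concave, and so
\[
e^{\Phi(t)-\Phi(t')}\|\Gamma_{\epsilon t'}(t-t')\|\le Ce^{-\delta|t-t'|}.
\]
Consequently, the operator $\mathcal Rg(t)=\int_{t_0}^\infty\Gamma_{\epsilon t'}(t-t')g(t')\,dt'$ is bounded in the norm $\sup_{t\ge t_0}e^{\Phi(t)}\|g(t)\|_X$, uniformly in $t_0$. It satisfies
\[
\big(\p_t-\cL_y-2Q(w,\cdot)\big)\mathcal Rg=g+\int_{t_0}^\infty\big[\cL(\epsilon t')-\cL_{y(t)}-2Q(w(t),\cdot)\big]\Gamma_{\epsilon t'}(t-t')g(t')\,dt' .
\]
By~\eqref{Q}, the bracket has norm at most $C(\epsilon|t-t'|+\eta+e^{-2\mu_0t_0})$. We fix $t_0$ large and then take $\eta_0$ small. A Neumann series now gives a bounded right inverse of the left side of~\eqref{h} on $[t_0,\infty)$.

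\step{2}{The nonlinear problem.} We have $|y(t)-p|_*\le C\eta(1+t)$ and $\rho_It\le\Phi(t)\le\mu_0t$. Hence $\|Q(y-p,w)\|_X\le C\eta e^{-\Phi}$. For small $\eta_0$, the contraction principle gives a solution of~\eqref{h} on $[t_0,\infty)$ with $\|h(t)\|_X\le C\eta e^{-\Phi(t)}$.

On the fixed interval $[0,t_0]$, equation~\eqref{h} has bounded coefficients, and both its source and its terminal value are $O(\eta)$. By Gr\"onwall's inequality, after decreasing $\eta_0$, the solution extends backward to $t=0$ and remains $O(\eta)$. This proves the proposition with $\mu=\rho_I$.
\end{proof}

\appendix

\section{Decaying solutions without a spectral gap}\label{app}

The operators in Section~\ref{sec:exc} need not have spectral gaps of a size independent of $m$. The following lemma does not require any.

\begin{lemma}\label{lem:soft}
Let $\mu,C_0>0$. Let $K$ be a bounded operator on a separable Hilbert space, with $\|K-K^*\|_{S_4}\le\mu/16$. Let $\cP(\tau)$ be a continuous family of operators with $\|\cP(\tau)\|\le C_0e^{-\mu\tau}$. Then there is a linear map $g\mapsto Z$ such that
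\[
\dot Z+KZ=\cP Z+g\quad\text{on }[0,\infty),\qquad\|e^{2\mu\tau}Z\|_{L^2\cap L^\infty}\le C\|e^{3\mu\tau}g\|_{L^2}.
\]
The constant $C$ depends only on $\mu$ and $C_0$.
\end{lemma}

\begin{proof}
By taking real parts, we may assume that the space is complex. We may also assume that it is finite dimensional. Indeed, the hypotheses are inherited by the compressions to an increasing sequence of finite dimensional subspaces with dense union. A weak limit point of the corresponding solution operators solves the original problem, with the same bound.

\step{1}{Triangular form.} By Schur's theorem, in some orthonormal basis $K$ is the sum of a diagonal matrix, whose entries have nonincreasing real parts, and a strictly upper triangular matrix $N$. Write $N=N_1+iN_2$ with $N_1,N_2$ Hermitian. Then $N_2$ is the off-diagonal part of $(K-K^*)/2i$, so $\|N_2\|_{S_4}\le\|K-K^*\|_{S_4}$. Since $\tr N^4=0$,
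\[
\tr N_1^4+\tr N_2^4=4\tr(N_1^2N_2^2)+2\tr\big((N_1N_2)^2\big)\le6\|N_1\|_{S_4}^2\|N_2\|_{S_4}^2 .
\]
Therefore $\|N\|\le(1+\sqrt6)\|N_2\|_{S_4}\le\delta$, where $\delta=\mu/4$.

\step{2}{A Green's function.} Given $\rho\in\mathbb R$, split the basis according to whether the diagonal entry has real part at least $\rho$ or less than $\rho$. Then
\[
K=\begin{pmatrix}K_1&K_{12}\\0&K_2\end{pmatrix},\qquad\re K_1\ge\rho-\delta,\qquad\re K_2\le\rho+\delta,\qquad\|K_{12}\|\le\delta .
\]
For $s\ge0$ and a vector $g=(g_1,g_2)$, define $\Gamma(\tau,s)g=(Z_1(\tau),Z_2(\tau))$ by
\[
Z_2=-1_{\tau<s}\,e^{(s-\tau)K_2}g_2,\qquad
Z_1=1_{\tau>s}\,e^{-(\tau-s)K_1}g_1-\int_0^\tau e^{-(\tau-\tau')K_1}K_{12}Z_2(\tau')\,d\tau' .
\]
This solves $\dot Z+KZ=0$ away from $\tau=s$, with jump $g$ at $\tau=s$. The bounds on the blocks give
\[
\|\Gamma(\tau,s)\|\le2e^{-\rho(\tau-s)+\delta(\tau+s)} .
\]

\step{3}{A concave weight.} Let $\Phi(\tau)=2\mu\tau-Re^{-\tau}$, with $R>0$. For the source at time $s$ we choose $\rho=\Phi'(s)+\mu/2$. Then
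\[
e^{\Phi(\tau)}\,\|\Gamma(\tau,s)\|\,e^{-\Phi(s)-\mu s}\le2\exp\Big(-R\big[e^{-\tau}-e^{-s}+e^{-s}(\tau-s)\big]-\frac\mu4(\tau+s)\Big).
\]
The bracket is positive for $\tau\ne s$. By dominated convergence, the $L^2(d\tau\,ds)$ norm of the right side tends to zero as $R\to\infty$.

Thus the integral operator $\Gamma$ is a right inverse of $\p_\tau+K$ which maps $e^{-\Phi-\mu\tau}L^2$ boundedly to $e^{-\Phi}L^\infty$, and maps it to $e^{-\Phi}L^2$ with arbitrarily small norm. The operator $\cP$ maps $e^{-\Phi}L^2$ to $e^{-\Phi-\mu\tau}L^2$ with norm at most $C_0$. We fix $R=R(\mu,C_0)$ so that $\|\cP\Gamma\|\le\frac12$, and set $Z=\Gamma(1-\cP\Gamma)^{-1}g$. Since $|\Phi-2\mu\tau|\le R$, this proves the lemma.
\end{proof}

\end{document}
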